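# Lemmings on a Galton Board: A Short Proof of PSPACE-Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viglietta proved that Lemmings is PSPACE-complete, even with one lemming and only Builder and Basher skills. We give a simpler proof, directly from Turing machines. The lemming falls repeatedly through a triangular array of ledges, in which routes cross and merge without gadgets. One periodic pattern of deadly zones prevents misuse of the skills, and the array contains only one kind of gadget.

## 1. Introduction

**Theorem (Viglietta [1]).** *Deciding whether a given number of lemmings can be saved in a given level is PSPACE-complete. This holds even for levels with one lemming and only Builder and Basher skills, with time and skills either unlimited or exponentially bounded.*

**Previous proofs.** Cormode [4] proved NP-hardness, and he and Forišek [5] conjectured PSPACE-completeness. Viglietta's proof invokes a metatheorem that evaluates quantified Boolean formulas with doors [2]. It then builds five path gadgets (including a one-way path and a crossover), a merge, a fork, and a door with three paths. Each needs its own arrangement of deadly zones, which must be checked against misuse of the skills.

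The simplest later proof that I know is due to the MIT Gadgets Group [3]. It removes the crossover by means of a planar universality theorem for doors, and keeps the other gadgets.

**What is new.** The theorem is unchanged; the proof is new. Its hardness part uses no metatheorem, planarity theorem, or graph-drawing argument. There are three simplifications.

1. The computation is split into straight-line *rounds*, each performed during one descent. The wiring is an adjacency matrix, with one wall per edge.
2. One lemma about a periodic pattern replaces the separate checks of the gadgets. The door needs only two paths.
3. All climbing and branching take place outside the machine, where the player may do anything. No rising path or fork has to be protected.

**Borrowed ideas.** From [1] I take the ideas of storing a bit in a brick, restraining the player with steel and deadly zones, separating routes by facing direction, and branching by bridging a hole. Self-closing doors, and sharing a door by means of private doors, come from [3]. Dor and Zwick [6] simulated Turing machines directly with doors. The encoding by facts and rules is standard; see Bylander [7].

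## 2. The rules

We use the model of [1, §2], which is the original game on arbitrarily large levels.

Cells $(x,y)$ are solid or empty, and $y$ increases upward. They are grouped into *blocks* $[4p,4p+3]\times[4q+1,4q+4]$. Whatever its cells contain, a block is either *steel* or *permeable*. A permeable block may be *deadly* or may hold the exit.

The lemming has a position $(x,y)$, called its *pin*, and a direction $\delta=\pm1$. When it stands, its pin is the solid cell supporting it. It dies when its pin enters a deadly block.

**Walking.** The pin moves one cell forward.

- If this cell is empty, the lemming falls vertically to the first solid cell, keeping its direction. Falls of at most 63 cells are safe.
- If this cell and the seven above it are solid, the lemming turns around. We call seven solid cells stacked on a floor a *wall*.
- Otherwise the pin rises to the top of the run of solid cells, by at most two cells at a time.

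**Building.** A Builder at $(x,y)$ lays a six-cell brick in row $y+1$. The brick includes the columns from $x$ to $x+4\delta$, and for $\delta=1$ it occupies columns $x,\dots,x+5$. The Builder then *steps* to $(x',y')=(x+2\delta,y+1)$ and tests three cells:

- the *foot cells* $(x'-\delta,y'+1)$ and $(x',y'+1)$;
- the *head cell* $(x'+2\delta,y'+9)$.

If one is solid, it turns around and walks. Otherwise it repeats, and after twelve bricks it walks on.

**Bashing.** A Basher can be assigned exactly when the *probe* $(x+8\delta,y+8)$ is not steel. Before moving, it makes a *stroke*. A stroke erases only cells in rows $y+1,\dots,y+9$ within eight columns of the pin. For $\delta=1$ these include $(x+1,y+1),\dots,(x+6,y+1)$, even in steel blocks. The Basher then tests four cells ahead of it in row $y+6$. If they are empty, it walks on without turning. A Basher never rises.

**Assigning skills.** Each of the two skills can interrupt the other, even between a brick and its step. Neither can be assigned during a fall. The player can act on the cell where the lemming lands. Since the lemming walks at most three cells per time unit, the player can also act on at least one of any three consecutive cells of flat ground.

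The offsets of the test cells and the stroke are given in [1] by a drawing. The numbers above are those of the DOS game, quoted from memory of Lemmix, the reimplementation by E. Langedijk based on ccexplore's analysis. Section 6 shows that the exact positions of the foot cells, head cell and probe do not matter. I have not run the levels in an emulator.

## 3. A door game

A *door game* has doors $1,\dots,D$, each initially open or closed, and a set of *rounds*. A round is a list of instructions of the following kinds.

- **pass** $d$: if $d$ is closed, the player loses; otherwise $d$ becomes closed.
- **open** $d$: the player chooses the new state of $d$.
- **exit**: the player wins.

The player repeatedly chooses a round and executes all of it. We require two properties.

- **(G1)** The doors named in a round are strictly increasing, and **exit** can only be last.
- **(G2)** What follows an instruction (another instruction, or the end of the round) is the same in every round containing it.

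**Lemma 1.** *Every language in PSPACE reduces in polynomial time to deciding whether a door game can be won. Yes-instances give games that can be won in $2^{O(D)}$ rounds, always choosing the open state at* **open** *instructions.*

*Proof.* Take a deterministic one-tape machine that uses polynomially many cells and accepts by halting on cell 1 in a designated state. A *fact* is a statement "cell $i$ holds $a$" or "the head is on cell $i$ in state $q$". Let $f$ be the accepting head fact. Each transition, at each tape position, is a *rule* that replaces two facts (its premises) by two facts (its conclusions). No rule has premise $f$.

Create the following doors, numbered in this order:

1. a door $I_{r,p}$ for each rule $r$ and premise $p$;
2. a door $O_{r,p}$ for each rule $r$ and conclusion $p$;
3. a door $H_p$ for each fact $p$.

In each case call $p$ the *label* of the door. Initially the open doors are the $H_p$ with $p$ true in the initial configuration. The rounds are:

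| Round | Instructions |
|---|---|
| load premise $p$ of $r$ | **open** $I_{r,p}$; **pass** $H_p$ |
| fire $r$ | **pass** both doors $I_{r,\cdot}$; **open** both doors $O_{r,\cdot}$ (in increasing order) |
| store conclusion $p$ of $r$ | **pass** $O_{r,p}$; **open** $H_p$ |
| accept | **pass** $H_f$; **exit** |

Property (G1) is clear. An instruction that occurs in more than one round is always last, so (G2) holds.

Two loads, one fire and two stores simulate a step of the machine. An accepting run has at most $2^D$ configurations, so it gives the required win.

Conversely, the following invariant holds between rounds: *the open doors have distinct labels, all true in one configuration of the machine's run.* A load or store only moves or discards a label. Firing $r$ requires both its premises to be true, so $r$ is the machine's next step, and the invariant passes to the next configuration. Hence the accept round succeeds only if the machine accepts. ∎

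## 4. The level

Given a door game, put $N=3D+3$. Give **pass** $d$ the number $3d$, give **open** $d$ the number $3d+1$, and give **exit** the number $N-1$. A round becomes a sequence $u_1<\dots<u_m$, which we extend by $u_0=-u_1$ and $u_{m+1}=N$.

Unless specified otherwise, cells are empty and blocks are permeable and harmless.

### The board

For $1\le i\le N$ and $|j|\le i$, the *ledge* $L(i,j)$ is a horizontal segment of 31 solid cells centred at
$$16\,(j-i,\,-i-j).$$
A lemming leaving its right end falls onto the centre of $L(i,j+1)$. One leaving its left end falls onto the centre of $L(i+1,j)$. So $i$ is constant on a rightward run, and $j$ is constant on a leftward run.

A *left wall* stands 6 cells left of a ledge's centre, and a *right wall* stands 10 cells right of it. A lemming landing at the centre of a ledge with a wall leaves by the end opposite the wall.

- For each round and each $0\le t\le m$, put a left wall on $L(u_{t+1},u_t)$.
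- Put a right wall on each $L(i,i)$, unless $i$ numbers a **pass** instruction.
- Put the exit in the block containing the centre of $L(N-1,N-1)$.

### The deadly pattern

Let $b=-32N-16$. The *box* is the rectangle $[-32N-32,\,31]\times[b+1,\,16]$.

The *height* of a cell is $y\bmod16$. A *slot* is a group of four consecutive columns with $x\bmod16\in\{0,1,2,3\}$.

> In the box, cells of heights 1 to 4 are deadly, except in the slots.

In the bottom four rows of the box, make the slots deadly too, except for the *drain* in columns $-16,\dots,-13$. All other blocks of the box are steel, apart from the exit and the buttons defined next.

### The doors

For door $d$, let $k=3d$. Use local coordinates whose origin is the empty cell between $L(k+1,k-1)$ and $L(k,k)$. This shift preserves heights and slots. The ledges $L(k,k-1)$ and $L(k+1,k)$ are centred at $(0,16)$ and $(0,-16)$.

- Cut off $L(k,k-1)$ after column 0, and $L(k,k)$ after column 3.
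- Add one solid cell at $(5,10)$, the *bumper*.
- Make the block $[4,7]\times[5,8]$ permeable. This is the *button*.

The cell $(1,1)$ is the *latch*. The door counts as closed exactly when its latch is solid, and we initialize the latch accordingly.

```
 y \ x  -5 -4 -3 -2 -1  0  1  2  3  4  5  6  7  8
 16      #  #  #  #  #  #  .  .  .  .  .  .  .  .
 11-15   .  .  .  .  .  .  .  .  .  .  .  .  .  .
 10      .  .  .  .  .  .  .  .  .  .  #  .  .  .
 9       .  .  .  .  .  .  .  .  .  .  .  .  .  .
 5-8     .  .  .  .  .  .  .  .  .  o  o  o  o  .
 2-4     ~  ~  ~  ~  ~  .  .  .  .  ~  ~  ~  ~  ~
 1       ~  ~  ~  ~  ~  .  L  .  .  ~  ~  ~  ~  ~
 0       #  #  #  #  #  .  #  #  #  .  .  .  .  .

         # solid    ~ deadly    o button    L latch
```

The **pass** route enters from the left in row 16. The **open** route enters from the left in row 0.

### The outside

Add a deadly strip 16 columns wide on each side of the box, in rows $b+1,\dots,16$. Make row $17$ (the *roof*) and row $b-15$ (the *ground*) solid across the level. For each round, cut a one-cell *hole* in the roof above the centre of $L(u_1,u_0)$. Distinct holes are at least 32 columns apart.

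Starting at column $-32N-64$, a solid staircase rises leftward from the ground, two cells per column, until it meets the roof. Put a wall on the roof eight columns to the left of this meeting point. Put the entrance, with one lemming, just above the roof at column $-32N-64$.

The level has $O(N)\times O(N)$ cells and is computable in polynomial time.

## 5. Correctness

Call the terrain *tidy* if the box and the roof over it are as they were initially, except possibly

- in row $b+1$, and
- at each door, in the cells $(x,1)$ with $-4\le x\le6$ and $x\ne0$.

In a tidy box, the only solid cells of height greater than 1 belong to walls (height at most 7, column $10\bmod16$) or are bumpers (height 10).

The *door move* consists of building one brick from the cell $(1,0)$ of a door, facing right.

**Lemma 2 (building kills).** *Suppose the terrain is tidy, and a Builder standing at height 0 or 1 in the box lays a brick and steps onto it. Unless this is the door move, the lemming dies.*

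*Proof.* Consider any step that it survives and that ends at height 1 or 2. The pin is then in a slot.

- The probe is in the box at height 9 or 10. It is steel, so the Builder cannot be interrupted.
- The foot cells have height 2 or 3 and lie within one column of a slot. They are empty.
- The head cell has height 10 or 11, so it is solid only if it is a bumper. This requires the pin to be at $(3,1)$ facing right, which is the door move, or at $(7,1)$ facing left, which is deadly.

So, apart from the door move, the Builder is neither interrupted nor turned. A Builder on a ledge is laying its first brick, and therefore goes on to lay one from height 1.

It remains to consider a brick laid from height 1, in column $x$ say. If the lemming survives the step, then $x$ and $x+2\delta$ lie in one slot. Hence $x+4\delta$ and $x+5\delta$ lie in no slot. The brick reaches column $x+4\delta$. Whether the lemming continues by building or by walking, it enters one of these two columns at height 2 or 3 and dies. ∎

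**Lemma 3 (a descent is a round).** *Suppose the terrain is tidy and the lemming falls through the hole of a round. If it survives, it executes that round on the latches and leaves the terrain tidy. It ends at the exit if the round contains* **exit**, *and at the drain otherwise.*

*Conversely, if every door that the round passes is open, the player can complete the descent and open the door at each* **open** *instruction.*

*Proof.* The probe of a lemming on a ledge has height 8, so it is steel unless it lies in a button. It lies in a button only when the lemming faces right at a door's cell $(x,0)$ with $-4\le x\le-1$. Indeed, the cells from which a left-facing lemming would probe the button have been cut off. At height 1 the probe is steel. By Lemma 2, a surviving lemming therefore uses no skill except at these four cells or in the door move.

*Passing a door.* A right-facing lemming on $L(k,k-1)$ falls down local column 1.

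If the latch is solid, it lands on the latch and cannot make the door move. Without the door move it walks on to column 4. There it either meets the deadly cell $(4,1)$ or falls into the deadly rows below.

If the latch is empty, it lands on $(1,0)$, where it can and must make the door move. The brick fills $(1,1),\dots,(6,1)$ and so closes the door. The bumper turns the lemming around at $(3,1)$. It walks off the left end of the brick and falls down column 0 onto $L(k+1,k)$, facing left.

This executes **pass** $d$, and routes the lemming just as a right wall on $L(k,k)$ would.

*Opening a door.* A right-facing lemming on $L(k+1,k-1)$ walks toward column 0. A stroke from column $-4$, $-3$ or $-2$ erases the latch, so the player can open the door.

Any stroke here erases only cells of row 1, since no wall or bumper is in reach. The Basher then walks on, since row 6 ahead is empty. By Lemma 2, a brick laid from $(x,0)$ must be followed by a stroke from $(x,0)$ before the lemming moves. That stroke erases the whole brick, except possibly $(x,1)$.

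So the terrain is left tidy, and a surviving lemming falls onto $L(k+1,k)$ facing right. This executes **open** $d$ without altering the route.

*The route.* The lemming first lands on $L(u_1,u_0)$, whose wall sends it right.

Suppose it leaves $L(u_t,u_{t-1})$ to the right. It runs along the ledges $L(u_t,\cdot)$, unaffected by left walls, and is sent left at $L(u_t,u_t)$. On the way it executes instruction $u_t$: if $u_t\in\{k,k+1\}$ for a door, then $u_{t-1}<k-1$ by (G1), so the run includes $L(u_t,k-1)$. It visits no other door's modified ledges or button.

The lemming next runs left along the ledges $L(\cdot,u_t)$. It meets no door, since no instruction has a number of the form $3d-1$ with $d\le D$. By (G2), the only left wall on these ledges is on $L(u_{t+1},u_t)$, and this wall sends it right again.

By induction it executes the round. Unless it takes the exit, it finally leaves the left end of $L(N,N)$ and falls into the drain. ∎

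**Lemma 4 (the outside).**

*(a) While a surviving lemming is outside the box or in the drain, tidy terrain stays tidy and no latch changes. The lemming can reach the board only by falling through a hole.*

*(b) The player can steer the lemming into any chosen hole, both initially and after each descent to the drain.*

*Proof.* (a) Skills alter only cells that are 1 to 9 rows above the pin and within eight columns of it. So a lemming on or above the roof, or beyond the deadly strips, cannot alter the box or the roof over it.

A lemming below the box can add cells only up to row $b+1$, and its strokes do not reach the lowest ledge, in row $b+16$. In the drain it can stand only in row $b+1$. There a Basher is refused and building is fatal by Lemma 2, so it gets no higher. The sides and the rest of the bottom are deadly, which leaves only the holes.

(b) After a descent the lemming falls 31 cells to the ground, facing left. It climbs the staircase, turns at the wall, and walks right along the roof, as it does initially.

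To cross an uncovered hole in column $h$, assign a Builder on one of the three cells before it. After one step, stop the Builder with a Basher. The hole is now covered by a brick starting in a column at least $h-3$.

To enter a covered hole, assign a Basher on one of the three cells before that brick. The pin is in a column at least $h-6$, so the stroke removes the brick through column $h$. Any remainder is a harmless bump beyond the hole.

Crossing a covered hole or entering an uncovered one needs no action. ∎

**Proof of the theorem.** The initial terrain is tidy. By Lemmas 3 and 4(a) and induction on the descents, any play that saves the lemming executes a winning sequence of rounds, however much time and however many skills it uses.

Conversely, Lemmas 3 and 4(b) turn the winning sequence of Lemma 1 into a play that saves the lemming. Each round costs $O(N)$ time units and skills, so supplies of size $2^{O(N)}$ suffice. This proves PSPACE-hardness for both unlimited and exponentially bounded supplies.

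For membership, a state of an arbitrary level consists of the terrain, the states of polynomially many lemmings and objects, and counters with polynomially many bits. A nondeterministic machine can guess the player's actions one time unit at a time, storing only the current state. So the problem is in NPSPACE, which equals PSPACE by Savitch's theorem [8]. ∎

## 6. Remark: the offsets are not critical

The construction tolerates other positions of the test cells.

- The foot cells may be anywhere 1 to 4 rows above the pin and within five columns of it. They still miss every wall.
- The head cell may be anywhere 1 to 4 columns ahead and 9 to 12 rows up. Put the bumper at the head cell of a right-facing pin at $(3,1)$. A left-facing Builder could test it only from a deadly cell.
- The probe may be anywhere 6 to 12 columns ahead and 5 to 10 rows up. Take as the button the block containing the probe of a right-facing pin at $(-3,0)$, and replace $-4$ by $-6$ in the definition of tidy.

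In the last case, Bashers are available in four consecutive columns within $[-6,0]$. At least three of these lie in $[-5,-1]$, from where a stroke reaches the latch. The only new possibility is to interrupt a Builder at $(0,1)$. The lemming then faces right on a brick that includes the latch, and dies as it would at a closed door.
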